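# THE ENERGY OF UNIT VECTOR FIELDS ON HOMOGENEOUS 3-SPHERES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem that Hopf vector fields minimize energy on the round 3-sphere is extended to homogeneous metrics, as far as it remains true. For the left-invariant metric with axes $a\le b\le c$, the minimum is achieved by a left-invariant field if and only if $c$ does not exceed a threshold $c_*(a,b)$. This covers all homogeneous metrics of non-negative sectional curvature, but not all those of positive Ricci curvature. The threshold is estimated in general, and determined exactly when $a=b$ and when $a/b$ is small. Finally, all minimizers are found on every Berger sphere of non-negative Ricci curvature. Beyond the threshold they are deformations of right-invariant fields.

## 1. Introduction

The failure of a unit vector field $\sigma$ on a closed Riemannian manifold $(M,g)$ to be parallel is measured by its *vertical energy* [12], [13]:
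$$E^v(\sigma)=\frac12\int_M|\nabla\sigma|^2\,dv_g.$$
(All vector fields and maps in this paper are smooth.) We regard $S^3$ as the group of unit quaternions. For the round metric the minimizers were found by Higuchi, Kay and Wood [8], and by Brito [1].

**Round Theorem.** *On the unit 3-sphere $E^v(\sigma)\ge2\pi^2$, with equality if and only if $\sigma$ is a Hopf vector field; that is, left- or right-invariant.*

Let $e_1,e_2,e_3$ be the standard basis of the imaginary quaternions $\mathbb R^3$, and put $X_j(q)=qe_j$. Then $[X_1,X_2]=2X_3$, and cyclically. Every homogeneous metric on $S^3$ is isometric to a metric $g$ for which $X_1,X_2,X_3$ are orthogonal, with constant lengths $a\le b\le c$ (see [9], [11]). When two lengths agree we have a *Berger sphere*. Let $\sigma_j=X_j/|X_j|_g$. Among left-invariant unit fields the least energy is
$$E_0=2\pi^2\,\frac{a^4+(c^2-b^2)^2}{abc}.$$
It is achieved by the unit left-invariant fields spanned by those $X_j$ which have length $a$. We call these the *short Hopf fields*.

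Brito [1] proved that $E^v(\sigma)\ge\frac12\int\operatorname{Ric}(\sigma,\sigma)$ on every closed 3-manifold. Stability and minimality of invariant fields were studied by González-Dávila and Vanhecke [7], and on Berger spheres by Gil-Medrano and Hurtado [5]. In particular, it is known that the Killing field $\sigma_1$ is a minimizer when $a<b=c$, and that the Killing field $\sigma_3$ is unstable when $a=b<c$. However, Brito's bound is attained by $\sigma_1$ only when $b=c$. To our knowledge, the minimum has not been determined for any metric with $b<c$.

In §2 we split the energy into a multiple of the round energy and three quadratic forms which can be estimated by spherical harmonics. In §3 we find two obstructions to minimality. These are combined in §4 to prove the following result.

**Main Theorem.** *For all $0<a\le b$ there is a number $c_*=c_*(a,b)>b$ with the following properties.*

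(a) *The absolute minimum of $E^v$ over all unit vector fields on $(S^3,g)$ is $E_0$ if and only if $c\le c_*$. If $c<c_*$ and $g$ is not round, it is achieved only at the short Hopf fields.*

(b) *The threshold satisfies*
$$\min\Bigl\{1.296\,b,\ b+\frac{2ab}{3a+2b}\Bigr\}\le c_*<\min\Bigl\{\frac32b,\ a+b\Bigr\}.$$

(c) *There is an absolute constant $a_0>0$ such that, if $a\le a_0b$, then $c_*$ is the unique root $c>b$ of*
$$b^2c^2\bigl(4b^2c^2-(b^2+c^2-a^2)^2\bigr)=a^4(c^2-b^2)^2.\tag{1-1}$$

When $a=b$ we can also identify the fields which take over at the threshold. Scale so that $a=b=1$. For $1.3\le c\le\sqrt2$ we construct in §5 an increasing solution $\theta\colon[0,\pi]\to[0,\pi]$ of the Euler–Lagrange equation of
$$I(\theta)=\int_0^{\pi/2}\bigl(\theta'^2+\sin^2\theta\cot^2r-c\,\theta'-c\sin\theta\cos\theta\cot r\bigr)\sin r\,dr.$$
Put $\nu(c)=-I(\theta)$. Let $\Theta$ be the diffeomorphism of $S^2$ which preserves longitude about $e_3$ and changes colatitude $r$ to $\theta(r)$. By a *Hopf map* we mean a map $\varphi(q)=\bar qeq$, where $e\in S^2$. The following is proved in §6.

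**Berger Theorem.** *Let $a=b=1$. Then $c_*$ is the unique root of $\nu(c)=1-c^{-2}$ in $[1.3,\sqrt2]$, and $1.312<c_*<1.314$. If $c_*<c\le\sqrt2$, the absolute minimum of $E^v$ is $2\pi^2c\,(c^2-2\nu(c))$, and the minimizers are precisely the fields*
$$\sum_j(\Theta\circ\varphi)_j\,\sigma_j,\qquad\varphi\text{ a Hopf map}.$$
*If $c=c_*$, the minimizers are these fields and the short Hopf fields.*

Here $c\le\sqrt2$ is the condition for non-negative Ricci curvature. Since Hopf maps are essential, the minimizer changes homotopy class at $c_*$.

The proof uses a calibration, as did Gluck and Ziller [6] for the volume functional. Calibrations built from a radial profile, like ours, have been used for planar chiral skyrmions in [3], [4] and [10]. Here the calibration is combined with a non-local inequality (Lemma 6.2).

We do not compute $a_0$, or the exact value of $c_*$ for intermediate $a/b$. Nor do we identify minimizers for $c>c_*$, other than those of the Berger Theorem.

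## 2. The Energy as a Quadratic Form

By scaling we assume from now on that $b=1$, and write
$$t=c^{-2},\qquad\varepsilon=(c-1)/a,\qquad\tau=(c^2-1)/a=2\varepsilon+a\varepsilon^2.$$
Integrals over $S^3$, and the $L^2$ product $(\ ,\ )$ and norm $\|\ \|$, refer to Haar measure of mass one. For $u\colon S^3\to\mathbb R^3$ define
$$P_j=\|X_ju\|^2,\qquad P=\sum_jP_j,\qquad U_j=\|u_j\|^2,\qquad T_j=(e_j\times X_ju,u).$$
Integration by parts gives $T_1=2(X_1u_2,u_3)$, and cyclically. Thus reversing the sign of one component of $u$ reverses the signs of two of the $T_j$.

By [11] we have $\nabla_{\sigma_j}\sigma_k=\mu_j\,\sigma_j\times\sigma_k$, where $\mu_j=(a^2+1+c^2-2|X_j|_g^2)/ac$. If $\sigma=\sum u_j\sigma_j$ with $|u|=1$, it follows that $E^v(\sigma)=E_0+\pi^2ac\,Q(u)$, where
$$Q=a^{-2}P_1+P_2+tP_3+4(a^{-2}-1)U_2+4(a^{-2}-t)U_3-2\sum_jB_jT_j,\tag{2-1}$$
$$B_1=\frac{1+c^2-a^2}{a^2c},\qquad B_2=\frac{a+\tau}{c},\qquad B_3=t(a-\tau).$$
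For fixed $a$, we call $c$ *admissible* if $Q(u)\ge0$ for all $u\colon S^3\to S^2$.

We shall build $Q$ from the following forms, where $x,y\in\mathbb R$ and $D\in\mathbb R^3$:
$$\begin{aligned}F_y&=P_1+4U_2+4U_3-2yT_1,\\G_x&=P_1+P_2+4U_3+2T_3-2x(T_1+T_2),\\H_D&=P-2\textstyle\sum_jD_jT_j.\end{aligned}$$
For the round metric $Q$ is $H=H_{(1,1,1)}$. The Round Theorem therefore says that $H(u)\ge0$ when $|u|=1$, with equality only for constants and Hopf maps.

Let $u^{(n)}$ be the component of $u$ in the spherical harmonics of degree $n$. On these, $-\sum X_j^2=n(n+2)$, and each $X_j$ has eigenvalues $il$, where $l=-n,-n+2,\dots,n$. All our forms split according to degree.

**2.1 Lemma.** *If $|y|\le2$ then $F_y(u)\ge\|u^{(1)}\|^2$.*

*Proof.* We have $F_{\pm2}=\|X_1u\pm2e_1\times u\|^2$. In degree one, the eigenvalues of $X_1\pm2e_1\times$ are odd multiples of $i$. Now interpolate in $y$. ∎

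**2.2 Lemma.** *If $|x|\le\sqrt3$ then $G_x\ge0$.*

*Proof.* Put $f=u_1+iu_2$, $w=u_3$ and $Z=X_1-iX_2$. Since $[X_1,X_2]=2X_3$,
$$G_x=\|Zf\|^2-4x\operatorname{Re}(Zf,iw)+\|X_1w\|^2+\|X_2w\|^2+4\|w\|^2.$$
Write $w=\sum w_{n,l}$, where $w_{n,l}$ has degree $n$ and $X_3w_{n,l}=il\,w_{n,l}$. Since $[X_3,Z]=2iZ$, the function $Zf$ has no components with $l=-n$. The first two terms therefore sum to at least $-4x^2\sum_{l\ne-n}\|w_{n,l}\|^2$.

The last three terms sum to $\sum(n(n+2)-l^2+4)\|w_{n,l}\|^2$. The coefficient is at least $12$ if $|l|<n$, and at least $6$ if $|l|=n\ge1$. Since $w$ is real, $\|w_{n,-n}\|=\|w_{n,n}\|$. So this sum is at least $12\sum_{l\ne-n}\|w_{n,l}\|^2$. ∎

Let $\Pi_0$ be the convex hull of the points obtained from $(1,1,1)$ by an even number of sign changes. Let $\Pi$ be the convex hull of $\Pi_0\cup(-2\Pi_0)$. Note that $\pm e_j\in\Pi_0$ and $\pm2e_j\in\Pi$.

**2.3 Lemma.** *If $D\in\Pi$ then $H_D(u)\ge-\|u^{(1)}\|^2$. Furthermore, $D\in\Pi$ whenever $D_1\ge|D_2|,|D_3|$ and $2D_1+|D_2+D_3|\le4$.*

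*Proof.* The operators $X_j+2e_j\times$ satisfy the same commutation relations as the $X_j$, and their Casimir form is $P-4\sum T_j+8\|u\|^2$. By the Clebsch–Gordan rule, $\sum T_j$ has eigenvalues $-n,\,2,\,n+2$ in degree $n\ge2$, and $-1,\,2$ in degree one. This proves the inequality for $D=(1,1,1)$ and $D=(-2,-2,-2)$. Sign changes and convexity give the rest.

For the last assertion, by symmetry we may assume $D_2\ge|D_3|$. Then
$$D=\tfrac12(D_1-D_2)(2,0,0)+\tfrac12(D_2+D_3)(1,1,1)+\tfrac14(D_2-D_3)(2,2,-2),$$
and the coefficients are non-negative with sum at most one. ∎

Since $a^{-2}-1\ge(1-a)t$, these lemmas and the Round Theorem yield:

**2.4 Proposition.** *If $D'\in\Pi_0$, $D\in\Pi$, $|y|\le2$ and $|x|\le\sqrt3$, then the form*
$$at\,H_{D'}+(a^{-2}-1)F_y+(1-t)G_x+(1-a)t\,H_D\tag{2-2}$$
*is non-negative on maps $S^3\to S^2$.*

**2.5 Proposition.** *If $1\le c\le\min\{1.296,\ 1+2a/(2+3a)\}$ then $c$ is admissible.*

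*Proof.* Comparison of coefficients shows that $Q$ equals (2-2) with
$$D'=(1,1,1),\quad y=2,\quad x=c+\frac1{1+c},\quad D=\bigl(1+c(1+a)\varepsilon^2,\ c\tau-c+1,\ -\tau\bigr).\tag{2-3}$$
The hypotheses give $x<\sqrt3$ and $(1+\frac32a)\varepsilon\le1$. We have $D_2\ge0$, and
$$D_1-D_2=c(1-\varepsilon)^2,\qquad D_2+D_3=a\varepsilon(\tau-1).$$
Since also $D_1\ge1$, it follows that $D_1\ge|D_2|,|D_3|$. By Lemma 2.3 it remains to check that
$$2c(1+a)\varepsilon^2+a\varepsilon|\tau-1|\le2.$$
If $\tau\ge1$, use $c\le1+a$ and $\tau\le(2+a)\varepsilon$ to bound the left side by $(2+6a+3a^2)\varepsilon^2\le2$. If $\tau<1$ then $\varepsilon<\frac12$, and the left side is at most $(2c+1)\varepsilon<2$. ∎

## 3. Two Obstructions to Minimality

Both obstructions occur in degree two. Put $Y_k(q)=qe_k\bar q$, so that $X_1Y_1=0$, $X_1Y_2=2Y_3$, $X_1Y_3=-2Y_2$, and cyclically. If $u=u^{(2)}$, then $u_j=\sum_k\langle M_{jk},Y_k\rangle$ with $M_{jk}\in\mathbb R^3$, and
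$$\|u\|^2=\tfrac13\sum|M_{jk}|^2,\qquad T_1=\tfrac43\bigl(\langle M_{22},M_{33}\rangle-\langle M_{23},M_{32}\rangle\bigr).$$
Thus $Q$ splits into three blocks involving the pairs $M_{jk},M_{kj}$ with $j\ne k$, and one block involving the $M_{jj}$. With $\kappa_\pm=2a^{-2}\pm(1-t)$, the last is given by
$$\begin{aligned}\tfrac34Q={}&(1+t)|M_{11}|^2+\kappa_-|M_{22}|^2+\kappa_+|M_{33}|^2\\&-2B_1\langle M_{22},M_{33}\rangle-2B_2\langle M_{33},M_{11}\rangle-2B_3\langle M_{11},M_{22}\rangle.\end{aligned}\tag{3-1}$$

Equation (1-1) is equivalent to $B_1^2=\kappa_+\kappa_-$; that is, $B_1^2+(1-t)^2=4a^{-4}$. The left side of this is strictly increasing for $c\ge1$, and $B_1=2a^{-2}-(1-\varepsilon^2)/c$. So there is exactly one root $c_s>1$, and $c_s<1+a$.

**3.1 Proposition.** *If $c$ is admissible then $c\le c_s$ and $c<3/2$.*

*Proof.* The constant $e_1$ lies in the kernel of $Q$. Taking the second variation at $e_1$ shows that $Q(v)\ge0$ whenever $v_1=0$. By (3-1) with $M_{11}=0$, we obtain $B_1^2\le\kappa_+\kappa_-$. Hence $c\le c_s$.

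A Hopf map $\varphi$ has $M_{jk}=\delta_{jk}e$. For $c>1$, (3-1) gives
$$\tfrac34c\,Q(\varphi)=c+2+c^{-1}-2\varepsilon^2-2(c-c^{-1})(\varepsilon+\varepsilon^{-1}).\tag{3-2}$$
For fixed $\varepsilon$, the right side decreases with $c$. If $c\ge\frac32$ then $\varepsilon\ge\frac12$, and the right side is at most
$$-\frac{12\varepsilon^3+10\varepsilon^2-25\varepsilon+10}{6\varepsilon}\le-\frac{16\varepsilon^2-25\varepsilon+10}{6\varepsilon}<0.$$
So $c$ is not admissible. ∎

## 4. Proof of the Main Theorem

We first show that the admissible values form an interval. Write $Q=Q_c$.

**4.1 Proposition.** *If $c'$ is admissible and $1<c<c'$, then on maps $S^3\to S^2$ the form $Q_c$ is bounded below by a positive multiple of $Q_1$.*

*Proof.* By Proposition 3.1, $c<\frac32$ and $c<1+a$; hence $\tau<2+a$. Write $t=\vartheta/c'^2+1-\vartheta$ with $0<\vartheta<1$, and put $\bar Q=\vartheta Q_{c'}+(1-\vartheta)Q_1$. All coefficients in (2-1) are affine in $t$, except
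$$B_1=a^{-2}\bigl(t^{-1/2}+(1-a^2)t^{1/2}\bigr),\qquad B_2=a^{-1}\bigl(t^{-1/2}-(1-a^2)t^{1/2}\bigr).$$
On $(0,1]$ we have $0<-(t^{1/2})''\le\frac13(t^{-1/2})''$. Therefore $\bar Q=Q_c-2\delta_1T_1-2\delta_2T_2$, where $\delta_2>0$ and
$$\frac{\delta_1}{\delta_2}=\frac{1-\omega}{a(1+\omega)}\quad\text{for some }\ 0\le\omega\le\tfrac13(1-a^2).$$
Let $Q^\circ$ be (2-1) with $(B_1,B_2,B_3)$ replaced by $(K,0,B_3)$, where $K=B_1-B_2\delta_1/\delta_2$. Then
$$(B_2+\delta_2)Q_c=B_2\bar Q+\delta_2Q^\circ.$$
It is therefore enough to apply Proposition 2.4 to $Q^\circ$. The bounds on $\omega$ give $K\ge0$ and
$$K-2(a^{-2}-1)\le\frac{2(1-a^2)}{4-a^2}\Bigl(1-\frac{(c-1)(3-c)}{a^2c}\Bigr).\tag{4-1}$$

For any $L\ge0$, the form $Q^\circ$ equals (2-2) with
$$x=0,\qquad D=(D_1,0,-\min\{\tau,L\}),\qquad D'=\bigl(0,0,1-(a^{-1}-1)(\tau-L)_+\bigr),$$
provided $(a^{-2}-1)y+(1-a)tD_1=K$. Moreover $D'\in\Pi_0$ if $\tau\le L+2a$.

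If $K\le2(a^{-2}-1)$, take $D_1=0$, $L=2$ and $0\le y\le2$.

Otherwise take $y=2$ and $L=\frac12$. In this case (4-1) and $c<\frac32$ force $a<1$ and $c-1<a^2$. Hence $\tau<\frac52a\le L+2a$. Also by (4-1),
$$0<D_1\le\tfrac43\bigl(c^2-c(c-1)(3-c)\bigr)=\tfrac43\bigl(1+(c-1)^3\bigr)\le\tfrac32.$$

In both cases $|D_1|+|D_3|\le2$, so $D\in\Pi$. ∎

*Proof of* (a) *and* (b). The set of admissible $c$ is closed. By Propositions 2.5, 3.1 and 4.1 it is an interval $[1,c_*]$, where $c_*$ satisfies (b).

Suppose that $g$ is not round, $c<c_*$ and $Q_c(u)=0$. Then $Q_1(u)=0$, by Proposition 4.1. By (2-3),
$$Q_1=aH+(a^{-2}-1)F_2+(1-a)H_{(1,0,0)},\qquad H_{(1,0,0)}(u)\ge\sum n^2\|u^{(n)}\|^2.$$
If $a<1$ it follows that $u$ is constant. If $a=1$ then $u$ is a constant or a Hopf map, and (3-2) reads $\frac34c^2Q_c(\varphi)=\varepsilon(2-5\varepsilon-4\varepsilon^2)$. This is non-negative at $c_*$, hence positive for $1<c<c_*$. So $u$ is again constant. By (2-1), it represents a short Hopf field. ∎

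*Proof of* (c). By Proposition 3.1 it suffices to show that $c=c_s$ is admissible for small $a$. Let $C$ denote constants independent of $a$ and $u$. At $c_s$ we have $1-\varepsilon^2=O(a^4)$. Hence $B_1=2a^{-2}+O(a)$, $B_2=2+O(a)$, $B_3=-2+O(a)$, and
$$Q=(a^{-2}-1)F_2+H_{(2,2,-2)}+O(a)(P+U_2+U_3).$$
For small $a$ it follows that $Q\ge\|u\|^2$ on each of the following:

- constants orthogonal to $e_1$;
- degree one, by Lemma 2.1;
- degrees $n\ge3$, where $H_{(2,2,-2)}\ge n(n-2)\|u\|^2$;
- the blocks $M_{12},M_{21}$ and $M_{13},M_{31}$, where $F_2=4\|u\|^2$.

On the block $M_{23},M_{32}$,
$$\tfrac34Q=2a^{-2}(|M_{23}|^2+|M_{32}|^2)+2B_1\langle M_{23},M_{32}\rangle\ge B_1|M_{23}+M_{32}|^2.$$
Put $\gamma=(\kappa_-/\kappa_+)^{1/2}=1+O(a)$ and $M'=M_{33}-\gamma M_{22}$. Then (3-1) becomes
$$(1+t)|M_{11}|^2+\kappa_+|M'|^2-2B_2\langle M',M_{11}\rangle+O(a)\langle M_{11},M_{22}\rangle.$$

Now let $|u|=1$. Put $A=M_{22}$, $A'=M_{23}$ and $\lambda=\int u_1$. Write $u=\lambda e_1+u^\circ+u'$, where
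$$u^\circ=\bigl(0,\ \langle A,Y_2\rangle+\langle A',Y_3\rangle,\ \gamma\langle A,Y_3\rangle-\langle A',Y_2\rangle\bigr).$$
The estimates above give
$$Q(u)\ge\|u'\|^2-Ca\,|\langle A,M_{11}\rangle|.\tag{4-2}$$
To control the last term we use the constraint:
$$|u^\circ|^2-(1-\lambda^2)=-2\lambda u_1'-2\langle u^\circ,u'\rangle-|u'|^2.\tag{4-3}$$
The right side has $L^1$ norm at most $C\|u'\|$.

Let $N=|A|+|A'|$. If $\gamma=1$ then $|u^\circ|=|\langle A-iA',Y_2+iY_3\rangle|$, with the complex bilinear product. This has a zero, because every linear form on $\mathbb C^3$ vanishes on some isotropic line. So $|u^\circ|^2$ is non-constant unless $N=0$. By compactness and homogeneity, for $\gamma$ near $1$ its $L^1$ distance from the constants is at least $N^2/C$. Thus (4-3) gives
$$N^2\le C\|u'\|,\qquad1-\lambda^2\le C\|u'\|.$$

Next, multiply (4-3) by $\langle A,Y_1\rangle$ and integrate. The left side contributes zero, since every $SO(3)$-invariant trilinear form on $\mathbb R^3$ is a multiple of the determinant, and only the two vectors $A,A'$ occur. Therefore
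$$|\lambda\langle A,M_{11}\rangle|\le C(N^2\|u'\|+N\|u'\|^2)\le C\|u'\|^2.$$
Since $|M_{11}|\le C\|u'\|$, we also have $(1-\lambda^2)|\langle A,M_{11}\rangle|\le C\|u'\|^2$. Hence $|\langle A,M_{11}\rangle|\le C\|u'\|^2$, and (4-2) gives $Q(u)\ge0$ for small $a$. ∎

**4.2 Corollary.** *The short Hopf fields are minimizers if $g$ has non-negative sectional curvature. They are not minimizers if $g$ has non-positive scalar curvature.*

*Proof.* The plane of $\sigma_1,\sigma_2$ has curvature $\mu_3(\mu_1+\mu_2)-\mu_1\mu_2$. If this is non-negative then $2\mu_3\ge\mu_2$. So $c^2\le1+a^2/3$, and Proposition 2.5 applies. The scalar curvature $2\sum_{j<k}\mu_j\mu_k$ has the sign of $a+1-c$. ∎

## 5. A Deformation of the Hopf Map

In the rest of the paper $a=b=1$ and $1.3\le c\le\sqrt2$, so that $\varepsilon=c-1$. We abbreviate
$$s=\sin r,\quad k=\cos r,\quad z=k^2=1-s^2,\quad S=\sin\theta,\quad C=\cos\theta.$$
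The Euler–Lagrange equation of $I$ is
$$\theta''+\theta'\cot r-SC\cot^2r=cS^2\cot r.\tag{5-1}$$

**5.1 Lemma.** *Equation (5-1) has a unique solution $\theta=r-\rho(z)sk$ with $\rho$ smooth on $[0,1]$ and $0\le\rho\le\varepsilon/5$. It satisfies*
$$-0.0043\le\rho_z\le0,\qquad\varepsilon/5-0.0052\le\rho(0).$$
*The number $\nu=-I(\theta)$ depends continuously on $c$, and*
$$\tfrac43\varepsilon+\tfrac2{75}\varepsilon^2(1-\tfrac12\varepsilon)\le\nu\le\tfrac43\varepsilon+\tfrac2{75}\varepsilon^2.\tag{5-2}$$

*Proof.* Put $\psi=\rho sk$, and
$$\chi_0=\cos\psi,\qquad\chi_1=\frac{\sin\psi}\psi,\qquad\chi_2=\frac{\psi-\sin\psi\cos\psi}{\psi^3}.$$
These are analytic in $\psi^2=\rho^2z(1-z)$. With $\ell=S/s=\chi_0-\rho z\chi_1$, equation (5-1) becomes
$$4z(1-z)\rho_{zz}+(6-14z)\rho_z=5\rho-h(z,\rho),\tag{5-3}$$
$$h=\varepsilon\ell^2+h_1,\qquad h_1=-\rho^2z\chi_1^2+\rho^3z^2\chi_2.$$

For $0\le\rho\le0.083$ we have $0.999\le\chi_0,\chi_1\le1$ and $0\le\chi_2\le\frac23$. Each $\chi_j$ has derivative in $[-\frac12,0]$ with respect to $\psi^2$. Treating $z,\rho$ as independent variables, we obtain
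$$1-\rho\le\ell\le1,\quad-1.05\rho\le\partial_z\ell\le0,\quad-1.01\rho^2\le\partial_zh_1\le0,\quad\partial_\rho\ell\le0,\quad\partial_\rho h_1\le0.$$
Therefore
$$\varepsilon-2\varepsilon\rho-\rho^2\le h\le\varepsilon,\qquad-0.08\le\partial_zh\le0,\qquad\partial_\rho h\le0.\tag{5-4}$$

The left side of (5-3) is the Laplacian of $S^6$ on $O(4)\times O(3)$-invariant functions. The constants $0$ and $\varepsilon/5$ are sub- and supersolutions. Monotone iteration gives a smooth invariant solution between them, which is unique because $\partial_\rho h\le0$. Differentiating, $\omega=\rho_z$ satisfies
$$4z(1-z)\omega_{zz}+(10-22z)\omega_z=(19-\partial_\rho h)\,\omega-\partial_zh.$$
The maximum principle, which applies also at $z=0,1$, gives $-0.08/19\le\omega\le0$. At $z=0$, (5-3) reads $5\rho(0)=\varepsilon+6\omega(0)$, which gives the bound on $\rho(0)$.

Finally, for any profile of this form,
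$$I=-\tfrac43\varepsilon+\int_0^{\pi/2}\Bigl(\Bigl(\frac{d\rho}{dr}\Bigr)^2+5\rho^2-2\int_0^\rho h(z,\cdot)\Bigr)s^3k^2\,dr.$$
This is convex on $\{0\le\rho\le0.083\}$, so it is minimized there by our solution. Thus $\nu$ is a supremum of affine functions of $c$ with bounded slopes, and is continuous. Since $\int_0^{\pi/2}s^3k^2\,dr=\frac2{15}$, the upper bound in (5-2) follows from $h\le\varepsilon$. The lower bound follows from (5-4) and the trial function $\rho\equiv\varepsilon/5$. ∎

Put $\rho_0=\rho(0)\in[0.054,0.083]$, $m=\ell^2$, $p=\theta'^2$ and $p_0=(1+\rho_0)^2$. Define smooth even functions of $k$ by
$$W=m+\frac{p-p_0}z,\qquad\Gamma=\int_0^1W\,dk-k\int_0^kW\,dk.$$
Then $\Gamma=O(s^2)$, and with primes denoting $d/dr$,
$$\Gamma'\cot r+\Gamma=p+mz-\nu_1,\qquad\nu_1=p_0-\int_0^1W\,dk.\tag{5-5}$$
We shall see in Lemma 6.3 that $\nu_1=\nu$. Define $m_1,\dots,m_4$ by
$$m=1-zm_1,\qquad p=p_0-zm_2,\qquad\Gamma/s^2=p_0-\nu_1+zm_3,\qquad p-m=s^2m_4.$$

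**5.2 Lemma.** *We have $\theta'>0$, and*
$$\begin{aligned}m_1-2\rho_0&\in[-0.016,\,0.007],&m_2-4\rho_0&\in[-0.009,\,0.056],\\m_3+\tfrac23\rho_0&\in[-0.088,\,0.088],&m_4-2\rho_0&\in[-0.038,\,0.015].\end{aligned}$$

*Proof.* The first estimate follows from $m_1=2\rho\chi_0\chi_1+\rho^2(1-2z)\chi_1^2$. Next,
$$\theta'=1+\rho(1-2z)+2z(1-z)\rho_z=1+\rho_0-z\pi_1=\ell+s^2\pi_2,$$
where Lemma 5.1 gives
$$\pi_1-2\rho_0\in[-0.0043,\,0.0129],\qquad\pi_2-\rho_0\in[-0.0129,\,0.0035].$$
In particular $1-\rho_0\le\ell\le\theta'\le1+\rho_0$. The estimates for $m_2=\pi_1(2+2\rho_0-z\pi_1)$ and $m_4=\pi_2(\theta'+\ell)$ follow.

For $0<k<1$, $(1+k)m_3$ is the mean of $W$ over $[k,1]$ minus its mean over $[0,k]$. Now $W=m-m_2$ is the sum of $-2\rho_0k^2$, which contributes exactly $-\frac23\rho_0$ to $m_3$, and a function of oscillation at most $0.088$. ∎

Since $S/s$ and $C/k$ are smooth positive functions of $z$, and $\theta'>0$, the map $\Theta$ is a diffeomorphism.

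## 6. Proof of the Berger Theorem

We begin with a quantitative supplement to the Round Theorem. The use of degree in its proof goes back to [2].

**6.1 Lemma.** *Let $v\colon S^3\to S^2$, and regard $\sigma=\sum v_jX_j$ as a unit field on the round sphere. Then $\|(\operatorname{div}\sigma)^{(1)}\|^2\le4H(v)$.*

*Proof.* View $\sigma$ as a map into $\mathbb R^4$, with mean $A=\int\sigma$. Integration by parts gives $\|(\operatorname{div}\sigma)^{(1)}\|^2=4|A|^2$. Since $\sigma(q)\perp q$, the Cauchy–Schwarz inequality gives $|A|^2\le\frac34$.

Define a vector field $V$ by $\langle V,Y\times Y'\rangle=\langle\sigma,\nabla_Y\sigma\times\nabla_{Y'}\sigma\rangle$. Then $2|V|\le|\nabla\sigma|^2$. By the Gauss equation, $\sigma+V$ is dual to the curvature form of the plane bundle $\sigma^\perp$. It is therefore divergence-free, so $\int V=-A$.

Furthermore, $\langle V,\sigma\rangle$ is the Jacobian of $\sigma\colon S^3\to S^3$, which is homotopic to the identity. Hence $\int\langle V,\sigma\rangle\,\Phi\circ\sigma=\int\Phi$ for every continuous function $\Phi$.

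Put $A^\perp=A-\langle A,\sigma\rangle\sigma$, and pair $V$ with the unit vector $(1-|A^\perp|^2)^{1/2}\sigma-A^\perp$. We obtain
$$1+\tfrac12H(v)\ge\int|V|\ge\int\bigl(1-|A|^2+\langle A,q\rangle^2\bigr)^{1/2}dq+|A|^2\ge1+\tfrac12|A|^2.$$
The last step uses $\sqrt{1-x}\ge1-\frac23x$ on $[0,\frac34]$. ∎

**6.2 Lemma.** *Let $v\colon S^3\to S^2$, $f=v_1+iv_2$ and $w=v_3$. Then*
$$R(v):=\|X_1w\|^2+\|X_2w\|^2-8\|w\|^2+\tfrac23\|Zf-4iw\|^2+\tfrac13H(v)\ge0.$$

*Proof.* Consider the first four terms degree by degree, as in Lemma 2.2. In degree $n$ they sum to at least
$$\sum_l\bigl(n(n+2)-l^2-8\bigr)\|w_{n,l}\|^2+\tfrac{32}3\|w_{n,-n}\|^2,$$
which is non-negative if $n\ne1$.

In degree one put $y=\operatorname{Im}Zf^{(1)}$. Then $\operatorname{Re}Zf^{(1)}=X_3y$, so $(\operatorname{div}\sigma)^{(1)}=X_3(y+w^{(1)})$. The four terms sum to
$$\tfrac23\bigl(\|y\|^2+\|y-4w^{(1)}\|^2\bigr)-6\|w^{(1)}\|^2=\tfrac2{51}\|6y-11w^{(1)}\|^2-\tfrac4{51}\|y+w^{(1)}\|^2.$$
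By Lemma 6.1 this is at least $-\frac{16}{51}H(v)\ge-\frac13H(v)$. ∎

Any $u\colon S^3\to S^2$ may be written $u=\Theta\circ v$. In spherical coordinates,
$$v=(s\cos\phi,\,s\sin\phi,\,k),\qquad u=(S\cos\phi,\,S\sin\phi,\,C).$$
Put $N=\cos\phi\,X_1+\sin\phi\,X_2$ and $N^\perp=-\sin\phi\,X_1+\cos\phi\,X_2$. Define
$$\xi=\bigl(N^\perp r+2,\ sN\phi-2k,\ s(X_3\phi+2)\bigr),\qquad\eta=\bigl(sN^\perp\phi,\ Nr,\ X_3r\bigr).$$
These vanish when $v$ is a Hopf map, since then $X_jv=2v\times e_j$. Almost everywhere on $\{s=0\}$ we have $dv=0$; there we put $\xi=(2,-2k,0)$ and $\eta=0$. We also write $J_j=\xi_1\xi_j-\eta_1\eta_j$, and
$$\hat\xi_2=\xi_2+k\xi_1,\quad\hat\xi_3=\xi_3-s\xi_1,\quad\hat\eta_2=\eta_2-k\eta_1,\quad\hat\eta_3=\eta_3+s\eta_1.$$

**6.3 Lemma.** *We have $\nu_1=\nu$, $\ Q(u)=4(1-t-\nu)+\int\mathfrak q$, and $R(v)=\int\mathfrak r$, where*
$$\begin{aligned}\mathfrak q&=p(\xi_1^2+\eta_2^2+t\eta_3^2)+m(\eta_1^2+\xi_2^2+t\xi_3^2)+\frac{\Gamma'}sJ_2-\frac{\Gamma+S^2}sJ_3,\\\mathfrak r&=s^2(\xi_1^2+\eta_2^2)+2kJ_2-sJ_3+\tfrac23\bigl((\xi_2-k\xi_1)^2+(\eta_1+k\eta_2)^2\bigr)\\&\qquad+\tfrac13\bigl(\hat\xi_2^2+\hat\xi_3^2+\hat\eta_2^2+\hat\eta_3^2\bigr).\end{aligned}$$

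*Proof.* Put $x=N^\perp r$, $y=N\phi$ and $\zeta=X_3\phi+2$. For smooth functions $\alpha,\beta=O(s)$ and $\gamma=O(s^2)$ of $r$, define
$$\mathcal N(\alpha,\beta,\gamma)=\alpha y-\alpha'x-\beta\Bigl(x\zeta-\frac{\eta_1\eta_3}s\Bigr)+\gamma'\Bigl(xy-\frac{\eta_1\eta_2}s\Bigr)-2\gamma(\zeta-2)$$
on $\{s>0\}$, and $\mathcal N=0$ elsewhere. By the commutation relations, on $\{s>0\}$ this is the divergence
$$\begin{aligned}&X_1(\alpha\sin\phi+\beta\cos\phi\,X_3r-\gamma X_2\phi)\\&\quad+X_2(-\alpha\cos\phi+\beta\sin\phi\,X_3r+\gamma X_1\phi)-X_3(\beta Nr).\end{aligned}$$
If $\alpha,\beta,\gamma$ are cut off near $r=0,\pi$, the resulting integrands remain uniformly bounded. So $\int\mathcal N=0$, by dominated convergence.

The integrand of (2-1) is
$$\mathcal L=4(1-t)+p(x^2+\eta_2^2+t\eta_3^2)+m\eta_1^2+S^2(y^2+t\zeta^2-2\zeta)+2c(\theta'x-SCy).$$
Take $\alpha=2\Gamma'+2cSC-4S^2\cot r$. Differentiating (5-5) and using (5-1) gives
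$$\Gamma''=\Gamma'\cot r-2p+4SC\theta'\cot r+2cS^2\theta'-2m,$$
and hence $\alpha'=2\Gamma'\cot r+2c\theta'-4p$. With this and (5-5), comparison of coefficients gives
$$\mathfrak q=\mathcal L-4(1-t-\nu_1)+\mathcal N(\alpha,\Gamma+S^2,\Gamma).$$
When $v$ is a Hopf map, $\mathfrak q=0$ and $k$ is uniformly distributed on $[-1,1]$. Then $\int\mathcal L=4(1-t)+4I(\theta)$, so $\nu_1=\nu$.

The same calculation with $c=1$, $\theta=r$, $\Gamma=s^2$ gives $H(v)=\int(\hat\xi_2^2+\hat\xi_3^2+\hat\eta_2^2+\hat\eta_3^2)$. The formula for $R$ now follows from
$$Zf-4iw=\eta_1+k\eta_2+i(\xi_2-k\xi_1),$$
$$(X_1w)^2+(X_2w)^2-8w^2+\mathcal N(4sk,s^2,s^2)=s^2(\xi_1^2+\eta_2^2)+2kJ_2-sJ_3.\qquad∎$$

**6.4 Lemma.** *Suppose $\nu\ge1-t$, and put $\lambda=p_0+1-\nu-2t$. Then $\lambda>0$ and $\mathfrak q-\lambda\mathfrak r\ge0$ pointwise, with equality only where $\hat\xi_2=\hat\xi_3=\hat\eta_2=\hat\eta_3=0$.*

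*Proof.* By Lemma 5.1, $\lambda$ lies at most $0.016$ below $(1+\varepsilon/5)^2+1-\frac43\varepsilon-2t$, and not above it. This expression increases with $c$. Put $\Delta=\nu-\frac23\lambda$. The hypothesis gives $\Delta\ge1-\frac13t-\frac23(1+\varepsilon/5)^2$, which is concave in $c$. Evaluating at $c=1.3$ and $c=\sqrt2$, and using (5-2), we find
$$0.52\le\lambda\le0.621,\qquad0.051\le\Delta\le0.22,\qquad0.5\le t\le0.592.$$

By (5-5),
$$\frac{\Gamma'}{sk}=2m-\nu-s^2(m_2+m_3-m_4),\qquad\frac{\Gamma+S^2}{s^2}=\lambda+2t+z(m_3-m_1).$$
Substitution then gives
$$\begin{aligned}\mathfrak q-\lambda\mathfrak r={}&\alpha_1\xi_1^2+\alpha_2\hat\xi_2^2+\alpha_3\hat\xi_3^2+2k\beta_2\,\xi_1\hat\xi_2+2s\beta_3\,\xi_1\hat\xi_3\\&+\tilde\alpha_1\eta_1^2+\tilde\alpha_2\hat\eta_2^2+\tilde\alpha_3\hat\eta_3^2+2k\tilde\beta_2\,\eta_1\hat\eta_2+2s\tilde\beta_3\,\eta_1\hat\eta_3.\end{aligned}$$
The coefficients are listed below, with bounds from Lemma 5.2. That lemma gives in particular $0.092\le m_1\le0.173$ and $0.07\le m_4\le0.181$.
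$$\begin{aligned}
\alpha_1&=\Delta z+s^2\bigl(\nu-(1-t)m\bigr),&\alpha_1&\ge z(\Delta+0.037s^2),\\
\alpha_2&=m-\lambda,&\alpha_2&\ge0.206z+0.379s^2,\\
\alpha_3&=tm-\tfrac13\lambda,&\alpha_3&\ge0.206,\\
\beta_2&=-\tfrac12\Delta-\tfrac12s^2(m_2+m_3-m_4),&|\beta_2|&\le\tfrac12\Delta+0.147s^2,\\
\beta_3&=-z\bigl((t-\tfrac12)m_1+\tfrac12m_3\bigr),&|\beta_3|&\le0.072z,\\
\tilde\alpha_1&=\Delta z+s^2\bigl(\nu-(1-t)p+\tfrac13\lambda s^2\bigr),&\tilde\alpha_1&\ge\Delta z+s^2(0.037z+0.081s^2),\\
\tilde\alpha_2&=p-\lambda-\tfrac13\lambda s^2,&\tilde\alpha_2&\ge0.206,\\
\tilde\alpha_3&=tp-\tfrac13\lambda,&\tilde\alpha_3&\ge0.206z+0.328s^2,\\
\tilde\beta_2&=-\beta_2+s^2(m_4-\tfrac13\lambda),&|\tilde\beta_2|&\le\tfrac12\Delta+0.131s^2,\\
\tilde\beta_3&=-\beta_3-ts^2m_4,&|\tilde\beta_3|&\le0.072z+0.108s^2.
\end{aligned}$$

If $z=0$, the $\xi$-block is diagonal, with $\alpha_1\ge0$ and $\alpha_2,\alpha_3>0$. If $z>0$, it is positive definite provided $\alpha_1>z\beta_2^2/\alpha_2+s^2\beta_3^2/\alpha_3$. For this it suffices that
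$$\Delta+0.037s^2-0.026z-\frac{(\frac12\Delta+0.147s^2)^2}{0.206z+0.379s^2}>0.$$
The left side is concave in $(z,\Delta)$, and exceeds $0.009$ at the four corners of $[0,1]\times[0.051,0.22]$. So the inequality holds.

For the $\eta$-block we have
$$\tilde\beta_2^2/\tilde\alpha_2\le0.91\Delta+0.084s^4,\qquad\tilde\beta_3^2/\tilde\alpha_3\le0.026z+0.036s^2,$$
the second by convexity in $z$. Therefore
$$\tilde\alpha_1-\frac{z\tilde\beta_2^2}{\tilde\alpha_2}-\frac{s^2\tilde\beta_3^2}{\tilde\alpha_3}\ge0.09\Delta z+s^2(0.011z+0.045s^2-0.084zs^2)>0,$$
since $0.011z+0.045s^2\ge(\sqrt{0.011}+\sqrt{0.045})^2zs^2\ge0.1zs^2$. So this block is positive definite. ∎

*Proof of the Berger Theorem.* Suppose first that $\nu\ge1-t$. By Lemmas 6.2–6.4,
$$Q(u)-4(1-t-\nu)=\lambda R(v)+\int(\mathfrak q-\lambda\mathfrak r)\ge0.\tag{6-1}$$
Equality holds if $v$ is a Hopf map. Conversely, equality forces $H(v)=0$, so $v$ is a Hopf map or a constant. In the latter case $Q(u)=4(1-t)u_3^2$, and equality holds precisely when $\nu=1-t$ and $u$ represents a short Hopf field.

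Now consider the continuous function $\nu-(1-t)$ on $[1.3,\sqrt2]$. At any zero, (6-1) shows that $c$ is admissible and that there is a minimizer which is not left-invariant. By part (a) of the Main Theorem, that zero is $c_*$. By (5-2),
$$\nu<0.4186<1-t\ \text{ at }c=1.312,\qquad\nu>0.42088>1-t\ \text{ at }c=1.314.$$
Hence $c_*$ is the unique zero, it lies between these values, and $\nu>1-t$ on $(c_*,\sqrt2]$. Thus (6-1) applies throughout $[c_*,\sqrt2]$, where the minimum energy is
$$E_0+4\pi^2c\,(1-t-\nu)=2\pi^2c\,(c^2-2\nu).\qquad∎$$
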